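\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\valid}{\mathsf{valid}}
\newcommand{\rl}[1]{\textsf{[#1]}}
\newcommand{\infr}[3]{\rl{#1}\ \dfrac{#2}{#3}}
\newcommand{\restate}[1]{\medskip\noindent\textbf{Proof of Lemma~\ref{#1}.}\ }

\begin{document}

\title{Incremental, Inductive Plurality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the number of states that a population protocol needs to find the most frequent of $k$ input colours. The best known bounds were $\Omega(k^2)$ and $O(k^3)$. We give a protocol with $O(k^2)$ states. It has no initial leader, is correct for every population size and every weakly fair schedule, and eventually stops changing.

The protocol resembles the IC3 procedure for well-structured transition systems. It proposes a winner together with a downward-closed invariant, waits for a counterexample, and blocks it. We show that at most $k^2+2k$ counterexamples have to be remembered at a time, and that a team of five agents can manage them.
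\end{abstract}

\section{Introduction}

Population protocols \cite{AADFP06} model anonymous agents with finite memory that interact in pairs, in an order they do not control. In the \emph{plurality} (or \emph{relative majority}) problem, each agent starts with one of $k$ colours, and all agents must eventually output the colour that occurred most often. For two colours and no tie, four states suffice \cite{DV12}. The basic question for more colours is how the number of states must grow with $k$ if the protocol is never allowed to fail.

Salehkaleybar, Sharif-Nassab and Golestani \cite{SSG15} gave a protocol with exponentially many states, and G\k{a}sieniec et al.\ \cite{GHMSS16} one with polynomially many. Natale and Ramezani \cite{NR19} proved that $\Omega(k^2)$ states are necessary. The best upper bound, $O(k^3)$, is achieved by the \textsc{Circles} protocol of Breitkopf, Dallot, El-Hayek and Schmid \cite{BDES26}. They leave the gap open. Having met the same cubic barrier in two different constructions, they suggest improving the lower bound. (Protocols that may fail with small probability \cite{BBBEHKK22} are a different matter, and we do not consider them.)

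An agent of \textsc{Circles} uses two colours to take part in a structure that exhibits the winner, and a third colour as its output. With $O(k^2)$ states, only $O(k)$ possibilities per output remain on average. This is room for one vote and little else, and the question is whether it is enough.

We show that it is, so the state complexity of plurality is $\Theta(k^2)$. Our protocol resembles the IC3 algorithm \cite{Bradley11}, in the form that Kloos, Majumdar, Niksic and Piskac gave it for coverability \cite{KMNP13}. Their algorithm maintains downward-closed candidate invariants, called frames, which are represented by finitely many blocked elements. It blocks one counterexample at a time and opens a new frame when the current one has been dealt with. It terminates because of a well-founded order and a bound on what can be blocked. Our algorithm has a similar loop, and we follow their presentation by rules, invariants, soundness and termination. Downward closure is what makes the loop suitable for population protocols. Agents cannot detect that something is absent. But a violation of a downward-closed property has a small witness, here a single agent, and a fair schedule eventually presents it.

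Two further ideas keep the number of states quadratic. First, $k$ votes for one colour can be exchanged for one \emph{debt} against each other colour, at no cost in space. A debt is examined only when it refutes the current candidate, so the frame stays small however large the population is. Second, the frame can be stored in the population at one vote or debt per agent, and can still be read exactly, because two agents keep track of its size. We also use some standard tools: cancellation of opposite opinions \cite{DV12}, leader election by pairwise elimination and a leader that runs a program \cite{AADFP06,AAE08}, and helper agents drawn from the population, with a separate treatment of small inputs \cite{BEGHJ20}.

We work in the standard model, where the colours are the numbers $1,\dots,k$ and an interaction has an initiator and a responder. All proofs are self-contained.

\section{Preliminaries}\label{sec:prelim}

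\noindent\emph{Vectors.}
Let $[k]=\{1,\dots,k\}$ be the set of colours. We write $e_i$ for the $i$-th unit vector of $\ZZ^k$, $\one$ for the all-ones vector, and $|x|$ for the sum of the entries of $x$. Vectors are compared pointwise. A set of vectors over $\NN$ is \emph{downward-closed} if it contains every such vector below one of its elements.

For $x\in\ZZ^k$, let $\win(x)$ be the least colour $i$ for which $x_i$ is maximal. Note that $\win(x+t\one)=\win(x)$ for all $t\in\ZZ$.

\smallskip
\noindent\emph{Population Protocols.}
A \emph{protocol} consists of a finite set $Q$ of states, an input map $[k]\to Q$, an output map $Q\to[k]$, and a transition function $Q\times Q\to Q\times Q$. An \emph{input} is a vector $c\in\NN^k$ with $n=|c|\geq 1$. It describes $n$ agents, of which $c_i$ start in the input state of colour $i$. The protocol may depend on $k$, but not on $n$.

A \emph{configuration} assigns a state to each agent. In a \emph{step}, two distinct agents, the initiator and the responder, \emph{meet} and update their states by the transition function. A configuration is \emph{terminal} if no step changes it. An \emph{execution} is an infinite sequence of steps; for $n=1$ it just stays in the initial configuration. It is \emph{weakly fair} if every two agents meet infinitely often, in whichever order. It is \emph{globally fair} if, whenever a configuration occurs infinitely often, so do all its successors.

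\smallskip
\noindent\emph{The Plurality Problem.}
A protocol \emph{solves plurality} under a notion of fairness if, in every fair execution from every input $c$, all agents output $\win(c)$ from some point on. Thus we also require ties to be broken.

Our protocol will have the stronger property that every weakly fair execution reaches a terminal configuration with the right output. It then solves plurality under global fairness as well. Indeed, every finite execution extends to a weakly fair one, so a correct terminal configuration is reachable from every reachable configuration. A globally fair execution visits some configuration infinitely often, and hence reaches such a terminal one.

\section{An Algorithm for Plurality}\label{sec:alg}

We first describe a sequential algorithm, which Section~\ref{sec:protocol} turns into a protocol. Throughout both sections we assume $k\geq5$.

The algorithm works on a multiset of \emph{items}. A \emph{vote} for colour $i$ has value $e_i$, and a \emph{debt} of colour $i$ has value $-k\,e_i$. Five votes for some colour $i_0$ are set aside and never touched. We call their value $z=5e_{i_0}$ the \emph{deposit}; it will pay for the five agents that run the algorithm. Every other item is either \emph{loose} or \emph{pinned}. The algorithm can read the pinned items. It learns about a loose item only by coming across it.

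\subsection{Algorithm}

\begin{figure}[t]
\begin{gather*}
\infr{Vote}{(r,f)\text{ is open}\qquad u_i>0}
 {u,d\mid r,f\ \mapsto\ u-e_i,\,d\mid r+e_i,\,f}\\[6pt]
\infr{Block}{(r,f)\text{ is open}\qquad d_w>0}
 {u,d\mid r,f\ \mapsto\ u,\,d-e_w\mid r,\,f+e_w}\\[6pt]
\infr{Pack}{i\text{ is the least colour with }r_i\geq k}
 {u,d\mid r,f\ \mapsto\ u+r-k\,e_i,\ d+f+\one-e_i\mid 0,0}\\[6pt]
\infr{Unfold}{r_i<k\text{ and }f_i\geq1\text{ for all }i}
 {u,d\mid r,f\ \mapsto\ u+r,\ d+f-\one\mid 0,0}\\[6pt]
\infr{Valid}{(r,f)\text{ is open}\qquad u=0\qquad d_w=0}
 {u,d\mid r,f\ \mapsto\ \valid(w)}
\end{gather*}
\caption{The rules of the algorithm. The candidate is $w=\win(z+r-kf)$.}
\label{fig:rules}
\end{figure}

A state is either a final state $\valid(w)$ or has the form $u,d\mid r,f$ with $u,d,r,f\in\NN^k$. The vectors $u$ and $d$ count the loose votes and debts of each colour, and $r$ and $f$ count the pinned ones. We call $(r,f)$ the \emph{frame}. It determines a \emph{score} and a \emph{candidate},
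\[
 s=z+r-kf,\qquad w=\win(s).
\]
The frame is \emph{open} if $r_i<k$ for all $i$ and $f_j=0$ for some $j$. The \emph{balance} of a state is the total value of its items,
\[
 b=z+u+r-k(d+f).
\]
For an input $c$, the algorithm may start in any state $u,d\mid0,0$ whose balance differs from $c$ by a multiple of $\one$.

With an open frame, the algorithm conjectures that the loose items lie in the downward-closed set
\[
 C_w=\{(u,d)\mid u=0,\ d_w=0\}.
\]
The minimal elements of its complement are single items: a vote for any colour, or a debt of $w$. These are the \emph{counterexamples}. Figure~\ref{fig:rules} gives the rules, which act as follows.

\rl{Vote} A loose vote is pinned, which raises the score of its colour.

\rl{Block} A loose debt of the candidate is pinned, which lowers its score by $k$. Debts of other colours cannot harm the candidate and are ignored.

\rl{Pack} Once $k$ votes for $i$ are pinned, they are replaced by one debt of every colour except $i$. The frame is released.

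\rl{Unfold} Once every colour is blocked, one debt of each colour is deleted, and the algorithm starts on a new frame.

\rl{Valid} If there is no counterexample, the candidate is the result.

\paragraph{Example:}
Let $k=5$, $c=(5,7,0,0,0)$ and $z=5e_1$, and start with $u=7e_2$ and $d=0$. Five applications of \rl{Vote} and one of \rl{Pack} lead to $u=2e_2$ and $d=(1,0,1,1,1)$. The candidate is now $1$, and \rl{Block} pins its debt. Two more applications of \rl{Vote} give $s=(0,2,0,0,0)$, and the algorithm ends in $\valid(2)$. The debts of $3$, $4$ and $5$ are never examined.

\subsection{Soundness}

The algorithm maintains three invariants:
\begin{align}
 & b-c\in\ZZ\one, \tag{I1}\label{I1}\\
 & r_i\leq k\quad\text{for all }i, \tag{I2}\label{I2}\\
 & f_i\leq 2\quad\text{for all }i. \tag{I3}\label{I3}
\end{align}
They hold in every initial state. The last two say that a frame has at most
\[
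 P=k^2+2k
\]
items, whatever the size of the input. The proofs of all lemmas are in Appendix~\ref{ap:proofs}.

\begin{lemma}\label{lem:inv}
The rules \rl{Vote}, \rl{Block}, \rl{Pack} and \rl{Unfold} preserve \eqref{I1}--\eqref{I3}.
\end{lemma}

\begin{theorem}[Soundness]\label{thm:sound}
If the algorithm reaches $\valid(w)$ on input $c$, then $w=\win(c)$.
\end{theorem}

\begin{proof}
When \rl{Valid} is applied, $u=0$ and $d_w=0$. Hence $b=s-kd$, so $b_w=s_w$ and $b_i\leq s_i$ for all $i$. Since $w=\win(s)$, we get $b_i<b_w$ for $i<w$ and $b_i\leq b_w$ for $i>w$. Thus $w=\win(b)$, which equals $\win(c)$ by \eqref{I1}.\qed
\end{proof}

\subsection{Termination}

\begin{theorem}[Termination]\label{thm:term}
Every sequence of rule applications is finite, and every maximal one ends in a state $\valid(w)$.
\end{theorem}

\begin{proof}
Order the triples $(|u+r|,\,|d+f|,\,|u+d|)\in\NN^3$ lexicographically. The rule \rl{Pack} decreases the first component. The rule \rl{Unfold} preserves the first and decreases the second. The rules \rl{Vote} and \rl{Block} preserve the first two and decrease the third. So there is no infinite sequence.

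If the frame is not open, then \rl{Pack} or \rl{Unfold} applies. If it is open, then \rl{Vote}, \rl{Block} or \rl{Valid} applies. So only final states have no successor.\qed
\end{proof}

\section{A Population Protocol for Plurality}\label{sec:protocol}

The protocol stores each item in an agent of its own, and a team of five agents runs the algorithm. Pinned items bear one of two marks, $A$ or $B$, and two members of the team count these marks. To read the frame, the team's leader changes marks from $A$ to $B$ one by one, until the count for $A$ is zero. A count can be as large as $P$, which leaves no room for an output. So before it waits for a counterexample, the leader arranges that one count is below $k$ and the other is a multiple of $k$. Only these $O(k)$ values have to be combined with an output.

A team forms wherever five votes for one colour come together. Several teams may therefore exist at first. They then use each other's members and compute nonsense. We allow this, but we make every step preserve three additive invariants, and an agent that loses its place in a team gives back what it holds. The last remaining team starts afresh.

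\subsection{States}

A \emph{load} is one of the following:
\begin{itemize}
\item a \emph{claim} $X^m$ of size $m$, where $X\in\{A,B\}$ and $0\leq m\leq P$;
\item a \emph{bundle} of $m$ votes for a single colour, where $0\leq m\leq k$;
\item a \emph{bundle} of one debt for each colour in $\{1,\dots,j\}\setminus\{i\}$, where $0\leq i,j\leq k$.
\end{itemize}
Claims of size zero and bundles without items all count as the empty load. There are $O(k^2)$ loads. A claim $X^m$ records that its holder is responsible for $m$ marks $X$.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Kind & Data & Holds\\
\hline
raw & colour $i$, $0\leq a\leq4$, record $(w,t)\in[k]\times[4]$ & $a$ votes for $i$\\
seed & colour $i$, $0\leq j\leq3$ & five votes for $i$\\
\hline
counter $A$ & $0\leq m\leq P$, and a label if $m<k$ or $k$ divides $m$ & $A^m$\\
counter $B$ & $0\leq m\leq P$, and a label if $m<k$ or $k$ divides $m$ & $B^m$\\
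scorer & a colour and a score between $-2k$ and $k+4$ & nothing\\
depositor & colour $i$, label & five votes for $i$\\
leader & see Figure~\ref{fig:program} & a load, its \emph{hand}\\
\hline
scrap & a load & that load\\
carrier & an item, a mark in $\{\text{loose},A,B\}$, label & that item\\
blank & label & nothing\\
\hline
\end{tabular}
\medskip
\caption{The states of the protocol. A label is a colour. The five kinds in the middle block are called \emph{roles}.}
\label{tab:states}
\end{table}

Table~\ref{tab:states} lists the states. An agent with input $i$ starts as a raw agent with one vote for $i$ and record $(i,1)$. An agent with a label outputs its label, a raw agent outputs the colour in its record, and the scorer outputs its colour. A leader at line~14 of Figure~\ref{fig:program} outputs its variable $w$. All other states output $1$. A field that a rule creates without specifying its value is set to $1$.

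An agent with a nonempty load can \emph{unload one unit}. If the load is a claim $X^m$, it meets a carrier marked $X$, makes that carrier loose, and keeps $X^{m-1}$. If the load is a bundle, it meets a blank and turns it into a loose carrier of one item from the bundle. From a bundle of debts it takes the one of largest colour, so what remains is again a load. A scrap is \emph{spent} if its load is empty or is a bundle of exactly one item.

\subsection{Implementation Details}

\noindent\emph{Meetings.}
The following rules concern disjoint pairs of kinds. Only in (M1) and (M3) does it matter who initiates. All meetings not listed have no effect. A record $(w,t)$ is \emph{better} than $(w',t')$ if $t>t'$, or if $t=t'$ and $w<w'$.

\begin{description}
\item[(M1)] \emph{Two raw agents.} If they have the same colour $i$ and both hold votes, they pool their votes. If there are at least five, the initiator becomes the seed $(i,0)$ and the responder keeps the rest. Otherwise the initiator takes them all. Unless a seed was formed, both agents then adopt the best of their two records and the initiator's current pair $(i,a)$. This last part also applies when no votes were pooled.

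\item[(M2)] \emph{A seed $(i,j)$ and a raw agent without votes.} For $j=0,1,2$, the raw agent becomes, respectively, a counter $A$ with value $0$, a counter $B$ with value $0$, or a scorer, and $j$ is incremented. For $j=3$, the raw agent becomes a depositor and takes the five votes. The seed then becomes a leader at \textsf{Start} with an empty hand.

\item[(M3)] \emph{Two agents with the same role.} The responder becomes a scrap and keeps what it holds.

\item[(M4)] \emph{A leader and a raw agent or seed.} The latter becomes a scrap and keeps its votes.

\item[(M5)] \emph{A scrap that is not spent, and a carrier or blank.} The scrap unloads one unit if the partner is suitable.

\item[(M6)] \emph{A leader and a scrap.} If the scrap is not spent, the leader \emph{halts}. If it is spent, it becomes a blank or a loose carrier of its item, and the leader, halted or not, resumes at \textsf{Start}. In both cases the leader keeps its hand and forgets its other variables.

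\item[(M7)] \emph{A leader that is not halted, and a counter, scorer, depositor, carrier or blank.} If the partner is one that the leader is waiting for, the leader executes its next instruction.
\end{description}

\begin{figure}[t]
\small
\begin{tabbing}
\hspace*{1.8em}\=\hspace*{4.2em}\=\hspace*{1.5em}\=\kill
\textsc{Take}$(X)$: meet a counter $X$ with value $\geq1$; decrement it; hand $:=X^1$\\
\textsc{Give}$(X)$: meet a counter $X$ with value $<P$; increment it; hand $:=$ empty\\
\textsc{Move}$(X,Y)$: \textsc{Take}$(X)$; meet a carrier marked $X$, mark it $Y$, hand $:=Y^1$; \textsc{Give}$(Y)$\\
\textsc{Flush}: \textbf{while} the hand is not empty \textbf{do} unload one unit\\
\textsc{Release}: \textbf{for} $X=A,B$ \textbf{do while} counter $X$ is positive \textbf{do} \{\textsc{Take}$(X)$; \textsc{Flush}\}\\[6pt]
1\>\textsf{Start}:\>\textsc{Flush}; \textsc{Release}\\
2\>\textsf{Scan}:\>$\mathit{all}:=\mathit{true}$\\
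3\>\>\textbf{for} $i=1,\dots,k$ \textbf{do}\\
4\>\>\>\textbf{while} counter $B$ is positive \textbf{do} \textsc{Move}$(B,A)$\\
5\>\>\>$\rho:=0$; $\varphi:=0$\\
6\>\>\>\textbf{while} counter $A$ is positive \textbf{do} \textsc{Move}$(A,B)$, counting the moved\\
\>\>\>\quad votes for $i$ in $\rho$ (up to $k$) and debts of $i$ in $\varphi$ (up to $2$)\\
7\>\>\>\textbf{if} $\rho=k$ \textbf{then goto} \textsf{Pack}\\
8\>\>\>$\mathit{all}:=\mathit{all}\wedge(\varphi\geq1)$\\
9\>\>\>meet a depositor; $\rho:=\rho-k\varphi$, plus $5$ if its colour is $i$\\
10\>\>\>meet a scorer; \textbf{if} $i=1$ or $\rho$ exceeds its score \textbf{then} set it to $(i,\rho)$\\
11\>\>\textbf{if} $\mathit{all}$ \textbf{then goto} \textsf{Unfold}\\
12\>\>meet a scorer; $w:={}$its colour\\
13\>\>\textbf{while} counter $B$ is not a multiple of $k$ \textbf{do} \textsc{Move}$(B,A)$\\
14\>\textsf{Rest}:\>set the label of every partner that has one to $w$, until meeting a loose\\
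\>\>\quad carrier of a vote or of a debt of $w$; mark it $A$; hand $:=A^1$\\
15\>\>\textsc{Give}$(A)$; \textbf{goto} \textsf{Scan}\\
16\>\textsf{Pack}:\>\textsc{Release}; absorb $k$ loose votes for $i$\\
17\>\>hand $:=$ one debt of each colour except $i$; \textbf{goto} \textsf{Start}\\
18\>\textsf{Unfold}:\>\textsc{Release}; absorb one loose debt of each of $1,\dots,k$, in this order\\
19\>\>hand $:=$ empty; \textbf{goto} \textsf{Start}
\end{tabbing}
\caption{The program of a leader.}
\label{fig:program}
\end{figure}

\noindent\emph{The leader's program.}
Figure~\ref{fig:program} gives the instructions for (M7). Testing a counter is a meeting with that counter. To \emph{absorb} a loose item, the leader meets its carrier, adds the item to its hand, and turns the carrier into a blank. Instructions that need no partner are executed as part of the preceding step. In particular, a mark and the corresponding claim change in the same step. If no suitable partner exists, the leader waits.

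\smallskip
\noindent\emph{Counting the states.}
A leader always stores a program position, including any procedure calls in progress. This takes constantly many values. In addition it stores:
\begin{itemize}
\item when halted or at line~1, a load;
\item at lines 2--11, the variables $i$, $\rho$, $\varphi$ and $\mathit{all}$, with $-2k\leq\rho\leq k+4$, and a claim of size at most one;
\item at lines 12--15, the variable $w$ and a claim of size at most one;
\item at lines 16--19, the variable $i$ and either a claim of size at most one or the number of items absorbed.
\end{itemize}
Each case has $O(k^2)$ possibilities. A counter has $P+1$ values, of which at most $2k+3$ carry a label. Every other row of Table~\ref{tab:states} visibly has $O(k^2)$ states. So the protocol has $O(k^2)$ states in total.

\subsection{Correctness}

The following invariants hold however many teams there are.

\begin{lemma}\label{lem:additive}
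Every configuration reachable from the input $c$ satisfies:
\begin{description}
\item[\textup{(J1)}] the total value of all items held differs from $c$ by a multiple of $\one$;
\item[\textup{(J2)}] for $X\in\{A,B\}$, the number of carriers marked $X$ equals the total size of all claims on $X$;
\item[\textup{(J3)}] at most $n$ items are held in total.
\end{description}
\end{lemma}

If no colour has five votes, then no team forms, and (M1) alone solves the problem. Otherwise a team does form.

\begin{lemma}\label{lem:small}
If $c_i\leq4$ for all $i$, then every weakly fair execution reaches a terminal configuration in which all agents output $\win(c)$.
\end{lemma}

\begin{lemma}\label{lem:leader}
If $c_i\geq5$ for some $i$, then a leader appears in every weakly fair execution.
\end{lemma}

A configuration is \emph{clean} if each of the five roles is held by exactly one agent, and all other agents are carriers or blanks. In a clean configuration only (M7) can apply, and the result is again clean.

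\begin{lemma}\label{lem:clean}
A weakly fair execution in which a leader appears reaches a clean configuration. In the first such configuration, the leader is at \textsf{Start}.
\end{lemma}

A clean configuration in which the leader's hand is empty \emph{represents} a state $u,d\mid r,f$ of the algorithm. The loose carriers give $u$ and $d$, the carriers marked $A$ or $B$ give $r$ and $f$, and the depositor gives $z$. By (J1), this state satisfies \eqref{I1}.

\begin{lemma}\label{lem:sim}
Consider a clean configuration that occurs in a weakly fair execution.
\begin{enumerate}
\item If the leader is at \textsf{Start}, then it reaches \textsf{Scan} with an empty hand and with all carriers loose.
\item Suppose that the leader is at \textsf{Scan} with an empty hand, and that the represented state $\sigma$ satisfies \eqref{I1}--\eqref{I3}. Then one of two things happens. Either the leader returns to \textsf{Scan} with an empty hand, representing a state $\sigma'$ with $\sigma\mapsto\sigma'$. Or $\sigma\mapsto\valid(w)$, and the execution reaches a terminal configuration in which all agents output $w$.
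\end{enumerate}
\end{lemma}

\begin{theorem}[Upper bound]\label{thm:upper}
For every $k$ there is a protocol with $O(k^2)$ states such that every weakly fair execution from every input $c$ reaches a terminal configuration in which all agents output $\win(c)$.
\end{theorem}

\begin{proof}
For $k<5$, use the protocol for five colours and replace outputs outside $[k]$ by $1$. So let $k\geq5$. The states were counted above, and Lemma~\ref{lem:small} covers inputs with $c_i\leq4$ for all $i$.

For any other input, Lemmas~\ref{lem:leader} and~\ref{lem:clean} give a clean configuration with the leader at \textsf{Start}. From then on the deposit $z$ is fixed. By Lemma~\ref{lem:sim}(1), the leader reaches \textsf{Scan} in a configuration that represents an initial state of the algorithm. By Lemmas~\ref{lem:sim}(2) and~\ref{lem:inv}, its successive visits to \textsf{Scan} represent a sequence of rule applications. This sequence is finite by Theorem~\ref{thm:term}. So the second alternative of Lemma~\ref{lem:sim}(2) eventually occurs, and its output is $\win(c)$ by Theorem~\ref{thm:sound}.\qed
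\end{proof}

\section{Lower Bound}

The $\Omega(k^2)$ lower bound is due to Natale and Ramezani \cite{NR19}. For completeness we include a short counting proof in our setting. It applies under either notion of fairness, and even if the protocol may do anything on ties.

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that a protocol is correct, under weak or under global fairness, on all inputs with a unique most frequent colour. Then it has at least $k^2$ states.
\end{theorem}

\begin{proof}
Regard configurations as multisets of states. A uniformly random schedule is almost surely fair in both senses, so every configuration has a fair continuation. Hence two inputs with different unique winners cannot reach a common configuration.

We claim that two distinct inputs $c,c'$ of the same size $n$ cannot reach a common configuration either. There are colours $i,j$ with $c_i>c'_i$ and $c_j<c'_j$. Let $y=(n+1-c_i)e_i+(n-c_j)e_j$. The unique winner of $c+y$ is $i$, and that of $c'+y$ is $j$. If $c$ and $c'$ reached a common configuration, then so would $c+y$ and $c'+y$, with the added agents staying idle. This proves the claim.

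Fix a colour $w$, and let $q$ be the number of states with output $w$. For $m\geq1$, consider the $m^{k-1}$ inputs of size $km$ with $c_i<m$ for all $i\neq w$. Each has the unique winner $w$, and so reaches a configuration that uses only these $q$ states. There are at most $(km+1)^{q-1}$ such configurations. By the claim, $m^{k-1}\leq(km+1)^{q-1}$ for all $m$, which forces $q\geq k$. Summing over $w$ gives the bound.\qed
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the state complexity of plurality is $\Theta(k^2)$, under both weak and global fairness. We have not tried to optimize the constant or the time to convergence. Our protocol also uses the numbering of the colours and the distinction between initiator and responder. We do not know whether $O(k^2)$ states suffice when colours can only be compared for equality, as in the protocol of \cite{NR19}.

\appendix
\section{Proofs of the Lemmas}\label{ap:proofs}

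\restate{lem:inv}
The rules \rl{Vote} and \rl{Block} leave $u+r$ and $d+f$ unchanged, and hence also the balance. The rule \rl{Pack} changes the balance by $-k\,e_i-k(\one-e_i)=-k\one$, and \rl{Unfold} changes it by $k\one$. This proves \eqref{I1}.

Both \rl{Pack} and \rl{Unfold} empty the frame. The rule \rl{Vote} increments $r_i$ only when $r_i<k$, which proves \eqref{I2}. When \rl{Block} is applied, the frame is open, so $f_j=0$ for some $j$. Then $s_w\geq s_j\geq0$, and therefore
\[
 kf_w\leq z_w+r_w\leq 5+(k-1)<2k .
\]
So $f_w\leq1$ before the step, which proves \eqref{I3}.\qed

\restate{lem:additive}
Initially each agent holds one vote, and there are no marks or claims.

We first observe that a leader's hand is empty whenever it executes \textsc{Take}, marks a carrier at line~14, or begins a series of absorptions. This follows from the program text and does not depend on the partners. The only jump from outside the program, in (M6), leads to \textsf{Start}, which begins with \textsc{Flush}. So these instructions never overwrite a load.

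It follows that items are only passed between agents, except at lines 17 and~19. Line~17 replaces $k$ votes by $k-1$ debts and changes the total value by $-k\one$. Line~19 deletes $k$ debts and changes the total value by $k\one$. This proves (J1) and (J3).

Marks and claims change in the following ways only.
\begin{itemize}
\item Unloading a claim removes one mark $X$ and one unit of claim on $X$.
\item The middle step of \textsc{Move} changes one mark and one unit of claim from $X$ to $Y$.
\item Line~14 creates one mark $A$ and one unit of claim on $A$.
\item \textsc{Take} and \textsc{Give} pass one unit of claim between two agents.
\end{itemize}
An agent that becomes a scrap keeps its claim, a spent scrap has none, and only loose carriers are absorbed. This proves (J2).\qed

\restate{lem:small}
No seed can form, so all agents stay raw. By (M1), every record $(w,t)$ satisfies $t\leq c_w$, and the record of an agent is at least as good as its own pair $(i,a)$. Pooling decreases the number of agents that hold votes, and records only improve. So the execution is eventually constant.

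By fairness, any two agents then meet without effect. Hence the votes for each colour are held by a single agent, and all agents have the same record $(w,t)$. This configuration is terminal. The record is at least as good as $(\win(c),c_{\win(c)})$. Together with $t\leq c_w$, this gives $w=\win(c)$.\qed

\restate{lem:leader}
Suppose that no leader appears. Then there are no depositors, carriers or blanks, and every scrap is empty. Only (M1)--(M3) have an effect, and seeds never disappear. Each of these rules has an effect only finitely often, so the execution is eventually constant. Let $p$ be the final number of seeds.

If $p=0$, all agents are raw. By fairness, the votes for each colour are held by a single agent. So $c_i\leq4$ for all $i$, contrary to the assumption.

If $p\geq1$, each seed has converted at most three raw agents, so at least $n-4p$ agents are raw. Together they hold $n-5p$ votes. Hence one of them holds none. By fairness it meets a seed, and (M2) changes the configuration, a contradiction.\qed

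\restate{lem:clean}
Divide the states into five classes, in this order: raw agents, seeds, agents with a role, scraps, and carriers or blanks. No rule moves an agent to an earlier class, and an agent keeps its role while it stays in the third class. So there is a time $T$ after which no agent changes its class.

When the first leader appears, its seed has created an agent for each of the other four roles. Only (M3) removes an agent from a role, and it leaves another one in that role. So all five roles are held at time $T$. By fairness and (M3), each is held by exactly one agent. By fairness and (M4), there is no raw agent and no seed after $T$. A spent scrap stays unchanged until it meets the leader, and then changes its class. So no scrap is spent at any time after $T$.

Suppose that a scrap remains. The leader meets it after $T$ and halts. It never resumes, because that requires a spent scrap. From then on only (M5) has an effect. Each application shrinks the load of a scrap, so the configuration becomes constant. By fairness, (M5) applies to no two agents of this configuration. There are two cases.
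\begin{itemize}
\item Some scrap holds a claim $X^m$ with $m\geq1$. By (J2) there is a carrier marked $X$, so (M5) applies.
\item Every scrap holds a bundle of at least two items. Let $\alpha$, $\beta$ and $\gamma\geq1$ be the numbers of carriers, blanks and scraps. The depositor holds five items, so (J3) gives
\[
 5+\alpha+2\gamma\ \leq\ n\ =\ 5+\alpha+\beta+\gamma .
\]
Hence $\beta\geq1$, and (M5) applies.
\end{itemize}
Both cases are contradictory. So there is no scrap after $T$, and the configuration is clean.

The initial configuration is not clean. Consider the step that produces the first clean one. It is not (M1), which leaves a raw agent. It is not (M3), (M4), (M5) or the halting case of (M6), which all leave a scrap. It is not (M7), which changes no agent's class or role. So it is (M2) with $j=3$, since smaller $j$ leaves a seed, or it is the resuming case of (M6). Both put a leader at \textsf{Start}, and this leader is the only one.\qed

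\restate{lem:sim}
In a clean configuration, only meetings with the leader have an effect. While the leader waits for a partner, no other agent changes, except for labels at line~14. So by fairness, an instruction is eventually executed whenever a suitable partner exists.

\smallskip
\noindent(1) Consider a step of \textsc{Flush}. If the hand is a nonempty claim on $X$, then (J2) provides a carrier marked $X$. If it is a bundle of $h\geq1$ items, let $\alpha$ and $\beta$ be the numbers of carriers and blanks. By (J3), $5+\alpha+h\leq n=5+\alpha+\beta$, so there is a blank. Thus \textsc{Flush} terminates. So does \textsc{Release}, since each of its iterations decrements a counter. Afterwards no claims are left, and by (J2) all carriers are loose.

\smallskip
\noindent(2) Let $\sigma$ be $u,d\mid r,f$. By \eqref{I2} and \eqref{I3}, at most $P$ carriers are marked. Every call of \textsc{Move}$(X,Y)$ completes, for the following reasons. It is made only when counter $X$ is positive. After \textsc{Take}, (J2) provides a carrier marked $X$. At \textsc{Give}, one of at most $P$ units of claim is in the leader's hand, so counter $Y$ is below $P$. Each call decrements the counter tested by its loop, so the loops at lines 4, 6 and~13 terminate. They do not change the represented state.

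After line~4, counter $B$ is zero and the hand is empty. By (J2), every pinned item is then marked $A$. Line~6 moves each of them exactly once and leaves them all marked $B$. By \eqref{I2} and \eqref{I3}, the caps on $\rho$ and $\varphi$ are not exceeded, so $\rho=r_i$ and $\varphi=f_i$ after line~6. We distinguish three cases.

\emph{Some $r_i$ equals $k$.} The leader jumps to \textsf{Pack} for the least such $i$. After \textsc{Release} all carriers are loose, as in part~(1). At least $k$ of them carry a vote for $i$, so line~16 completes. By part~(1), the leader then unloads the $k-1$ new debts and returns to \textsf{Scan}. The represented state is the result of \rl{Pack}.

\emph{All $r_i$ are below $k$ and all $f_i$ are positive.} The leader jumps to \textsf{Unfold} at line~11. After \textsc{Release} there is a loose debt of every colour, so line~18 completes. The leader returns to \textsf{Scan}, and the represented state is the result of \rl{Unfold}.

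\emph{The frame is open.} Line~9 computes $s_i$. Line~10 overwrites the scorer at $i=1$ and afterwards only on a strict improvement. So line~12 sets $w=\win(s)$, and the scorer outputs $w$. Line~13 starts with counter $A$ at zero and makes fewer than $k$ moves. So at line~14, counter $A$ is below $k$, counter $B$ is a multiple of $k$, and both have a label.

If there is a loose vote or a loose debt of $w$, the leader eventually meets such an item and marks it. This is an application of \rl{Vote} or \rl{Block}. By Lemma~\ref{lem:inv}, at most $P$ carriers are marked afterwards. So line~15 completes, and the leader returns to \textsf{Scan}.

Otherwise $\sigma\mapsto\valid(w)$, and the leader stays at line~14 forever. The leader and the scorer output $w$. Every other agent has a label, which is set to $w$ when it meets the leader. Once this has happened for all of them, the configuration is terminal.\qed

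\end{document}
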